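# One Re-solve Suffices: Uniformly Bounded Loss with the Optimal Number of Control Updates in Network Revenue Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quantity-based network revenue management with Poisson arrivals over a horizon of length $T$. Bumpensanti and Wang obtained a revenue loss that is bounded uniformly in $T$ and the capacities by re-solving a linear program $O(\log\log T)$ times. We show that one re-solve is enough, with no nondegeneracy assumption. Our policy updates its controls at most $K$ times, re-solves only at the first update, and has loss $O(T^{2^{-(K+1)}})$ uniformly in $K$ and the capacities. We prove a matching lower bound for all policies that control the customer classes separately between updates, and we also find the optimal rate when the update times are fixed in advance. For every network and capacity ratio, these results determine, up to an additive constant, how many updates such policies need for bounded loss. The number is either $\log_2\log T+O(1)$ or at most one, according to an explicit condition on the dual prices.

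## 1. Introduction

In the *network revenue management* (NRM) problem, a firm sells a fixed stock of several resources during a horizon of length $T$. Each customer asks for a bundle of resources at a given price and must be accepted or rejected on arrival. In the standard example, the resources are seats on flight legs and the bundles are itineraries. The dynamic program is too large to solve, so controls are usually derived from the *deterministic linear program* (DLP), in which demand is replaced by its mean.

Revising these controls requires both solving an optimization problem and pooling demand information across customer classes. We call the first operation a *re-solve* and the second an *update*. We ask how many of each are needed to keep the revenue loss bounded.

### 1.1. Deterministic LP approximation and re-solving heuristics

Static DLP controls lose $O(\sqrt T)$ (Gallego and van Ryzin 1997). Reiman and Wang (2008) reduce the loss to $O(T^{1/4+\varepsilon})$ with one re-solve at a random trigger time. When the DLP is nondegenerate, Jasin and Kumar (2012) obtain $O(1)$ with repeated re-solving, and $O(T^{2^{-(K+1)}})$ with a fixed number $K$ of re-solves. Their constants deteriorate near degeneracy.

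Bumpensanti and Wang (2020) remove the nondegeneracy assumption. Their policy, Infrequent Re-solving with Thresholding (IRT), has a loss bounded independently of $T$ and the capacities. It re-solves $\lceil\log\log T/\log(6/5)\rceil\approx3.8\log_2\log T$ times. With one re-solve, their bound is $O(T^{5/12})$.

Banerjee and Freund (2025) obtain bounded loss with $O(\log\log T)$ re-solves in expectation. Li, Wang and Zhang (2024) obtain it with $O(\log\log T)$ re-solves even when arrival probabilities are unknown. For known probabilities and $K$ re-solves, they prove the bound $O(T^{(1/2+\varepsilon)^{K+1}})$. To our knowledge, this is the best earlier bound that allows degeneracy, and no matching lower bound was known.

### 1.2. Main contributions

We first propose a *Single Re-solving* (SR) policy. It solves an LP at time zero and at most once more. Each later update is a matrix–vector product. With $K$ updates, its loss is $O(T^{2^{-(K+1)}})$, with a constant independent of $K$ and the capacities (Theorem 1). One re-solve and $\lceil\log_2\log T\rceil$ updates therefore give uniformly bounded loss. The reason is that, by the time of the re-solve, demand noise has usually moved the LP far from degeneracy.

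Second, we improve IRT within its own format of a fixed schedule and piecewise constant acceptance probabilities. With soft thresholds, two re-solves and $\lceil\log_2\log T\rceil$ updates give uniformly bounded loss (Theorem 2).

Third, we show that both policies have the optimal rate for every $K$, among policies that control the classes separately between updates (Theorem 3). The lower bounds hold whenever the capacity ratio satisfies a dual condition, which we call *contested*. At every other ratio, one update gives bounded loss (Theorem 4).

The table compares results for known demand distributions. LP counts include the initial solve.

| Policy | Allows degeneracy | LPs solved | Updates | Loss |
|---|---|---|---|---|
| Bumpensanti and Wang (2020) | yes | $\approx3.8\log_2\log T$ | $\approx3.8\log_2\log T$ | $O(1)$ |
| Li, Wang and Zhang (2024) | yes | $K+1$ | $K$ | $O(T^{(1/2+\varepsilon)^{K+1}})$ |
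| Gupta (2024), He et al. (2025) | no | 1 | every period | $O(1)$ |
| Li and Zhang (2026) | yes | 0 | every period | $O(1)$ |
| SR | yes | at most 2 | $K$ | $O(T^{2^{-(K+1)}})$, tight |
| SR | yes | at most 2 | $\lceil\log_2\log T\rceil$, tight up to $O(1)$ | $O(1)$ |

### 1.3. Other related work

Another line of work replaces re-solving by feedback in every period. Gupta (2024) and He et al. (2025) use only the initial LP, under nondegeneracy. Li and Zhang (2026) obtain bounded loss with no LP solves and no nondegeneracy assumption, for general arrival models that include unknown distributions. Their policy takes a gradient step on a shared fluid solution in each period. The number of LP solves alone therefore admits no general lower bound, which is why we also count updates.

Several of our ingredients come from earlier work. The threshold at half of the remaining demand is due to Arlotto and Gurvich (2019) and Vera and Banerjee (2021); Li, Wang and Zhang (2024) apply it class by class between re-solves. Our trigger follows the idea of Reiman and Wang (2008). Jasin (2014) replaces re-optimization by linear corrections in a pricing problem. Lipschitz sensitivity of LP solutions is classical (Mangasarian and Shiau 1987). Our lower bounds look for a time window that contains no update, as is done for batched bandits (Perchet et al. 2016, Gao et al. 2019).

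### 1.4. Notation

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Norms and distances refer to the maximum norm, and $\log$ is the natural logarithm. The letters $M$ and $c$ denote positive constants that may change from line to line. They depend only on the data $(A,r,\lambda)$ defined below, except in Section 4 and Appendix B, where they may also depend on the ratio $b$. They never depend on $T$, $K$ or the policy.

## 2. Problem Formulation and Approximations

There are $m$ resources with capacities $C\in\mathbb R^m_+$, and $n$ customer classes. Class $j$ arrives according to a Poisson process $\Lambda_j$ of rate $\lambda_j>0$, independently of the other classes. We write $\Lambda_j(t,t')$ for its number of arrivals in $(t,t']$. Serving a class $j$ customer earns $r_j>0$ and consumes the column $A_j$ of a nonzero matrix $A=(a_{lj})\in\mathbb R_+^{m\times n}$. Let $\bar\lambda=\sum_j\lambda_j$ and $\lambda_{\min}=\min_j\lambda_j$. Let $a_{\max}$ and $a_{\min}$ be the largest and smallest positive entries of $A$.

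The history $\mathcal F_t$ consists of the arrivals up to time $t$ and an independent random seed. A policy *approves* or *declines* each customer using this history. An approved customer is served if the remaining capacity allows it, and is *blocked* otherwise. Let $z_j(t)$ and $q_j(t)$ count the class $j$ customers approved and served by time $t$. The remaining capacity is $C(t)=C-Aq(t)$.

### 2.1. LP approximations

For a demand vector $d\ge0$, let

$$V(C,d)=\max\{r^\top y:\ Ay\le C,\ 0\le y\le d\}.\tag{1}$$

The DLP has $d=\lambda T$, and the *hindsight LP* has $d=\Lambda(T)$. Put

$$R=V(C,\Lambda(T))-r^\top q(T)\ge0.$$

The *regret* of a policy $\pi$ is $v^{\rm HO}-v^\pi=\mathbb E[R]$. It bounds the *revenue loss* $v^*-v^\pi$, where $v^*$ is the optimal expected revenue.

Let $f(d)$ be the optimal solution of (1), with ties broken by the fixed perturbation in Lemma 1 (Appendix C). Let $J(d)$ be the matrix that gives the dependence of the basic solution $y$ on $d$, for an optimal basis at $d$. One LP solve provides $f(d)$ and this basis. Lemma 1 gives a constant $L\ge1$, depending only on $A$, such that $f$ is $L$-Lipschitz and $\|J(d)\|\le L$.

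We define the forecast of total demand, and its largest subsequent movement, by

$$D(t)=\Lambda(t)+\lambda(T-t),\qquad S(t)=\sup_{t\le t'\le T}\|D(t')-D(t)\|.$$

Our policies re-solve at time $t$ by solving (1) with $d=D(t)$.

### 2.2. Policies with few updates

**Definition 1.** A policy is *separable with $K$ updates* if there are stopping times $0=\sigma_0\le\dots\le\sigma_K\le\sigma_{K+1}=T$ with the following property. At each $\sigma_u$, $u\le K$, the policy uses the full history to choose one rule for each class. During $(\sigma_u,\sigma_{u+1}]$, the rule for class $j$ decides using only the clock and the class $j$ arrivals since $\sigma_u$. The policy has a *fixed schedule* if the times $\sigma_u$ are deterministic.

The rules may be randomized and may depend on time, and computation is unrestricted. The update times may depend on all arrivals, and blocking does not count as an update. The definition covers IRT, and more generally probabilistic allocation, bid prices and partitioned booking limits that are revised $K$ times. Controls that continuously react to the sales of other classes, such as nested booking limits, are not separable.

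## 3. Heuristics with a Bounded Number of Re-solves

### 3.1. Definition of the SR algorithm

The policy keeps a target $F(t)\in\mathbb R^n$ for total sales. It approves a class $j$ customer at time $t$ if and only if

$$z_j(t-)\le F_j(t)-\tfrac12\lambda_j(T-t).\tag{2}$$

This rule steers the unfilled part of the target toward half of the expected remaining demand. It thus leaves room to correct the target in either direction.

**Algorithm 1: Single Re-solving with $K$ updates ($\mathsf{SR}^K$).** Set $\epsilon=\lambda_{\min}/(12L)$ and $\sigma_0=0$. Apply (2) throughout, with the following targets.

1. At time zero, solve the DLP and set the target to $f(\lambda T)$.
2. For $u=0,\dots,K-1$, make the next update at
$$\sigma_{u+1}=\inf\{t\ge\sigma_u:\ \|D(t)-D(\sigma_u)\|\ge\epsilon(T-t)\}.\tag{3}$$
3. At $\sigma_1$, re-solve and store the affine map $g(d)=f(D(\sigma_1))+J(D(\sigma_1))(d-D(\sigma_1))$.
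4. Immediately after $\sigma_u$, for $1\le u\le K$, set the target to $g(D(\sigma_u))$.

This policy is separable with $K$ updates. We also define a nonseparable variant, $\mathsf{SR}^\infty$, which uses the target $g(D(t))$ for all $t>\sigma_1$.

### 3.2. Analysis of the SR policy

Throughout, write $\beta=2^{-(K+1)}$, with $\beta=0$ when $K=\infty$.

**Theorem 1.** *For all $T\ge1$, $C\in\mathbb R_+^m$ and $K\in\{0,1,\dots,\infty\}$, the policy $\mathsf{SR}^K$ re-solves at most once and satisfies*

$$v^{\rm HO}-v^{\mathsf{SR}^K}\le M\,T^{\beta}.$$

*The constant $M$ depends only on $A$, $r$ and $\lambda$. In particular, the regret is bounded uniformly in $T$ and $C$ when $K\ge\log_2\log T$.*

The proof is in Appendix A.2. Its main step shows that the basis found at $\sigma_1$ can be kept until the end at bounded expected cost.

**Proposition 1.** *Let $T\ge1$, and let $\sigma\le T$ be a stopping time with*

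$$T-\sigma\le M_0\big(\sqrt T+\|D(\sigma)-D(0)\|\big).$$

*For every deterministic hyperplane $\Pi\subset\mathbb R^n$,*

$$\mathbb E\big[S(\sigma)\,\mathbf 1\{\operatorname{dist}(D(\sigma),\Pi)\le S(\sigma)\}\big]\le M,$$

*where $M$ depends only on $\lambda$ and $M_0$.*

The intuition is as follows. At the re-solve, the remaining time is of order $\sqrt T$, so the forecast will move by about $T^{1/4}$. The basis can fail only if the forecast crosses one of a bounded number of hyperplanes. The distribution of the forecast is already spread over a distance of order $\sqrt T$. A crossing therefore has probability of order $T^{-1/4}$ and costs about $T^{1/4}$.

### 3.3. A fixed schedule with soft thresholds

For $\gamma>0$ and $T\ge\gamma$, define $x_0\ge1$ and two sequences by

$$\gamma x_0\log(ex_0)=T,\qquad x_{u+1}=\sqrt{x_u},\qquad \tau_u=\gamma x_u\log(ex_u).\tag{4}$$

**Algorithm 2: Soft Thresholding ($\mathsf{ST}^K$).** Let $\gamma\ge1$ be the constant chosen in Appendix A.3. Let $K'$ be the smaller of $K$ and the first index $u$ with $x_u<2$. If $T<\gamma$, take $K'=0$ and $\tau_0=T$. Reset $\tau_{K'+1}=0$, and put $t_u=T-\tau_u$. For $u=0,\dots,K'$, do the following.

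1. If $u\le2$, solve the LP and set $F^u=f(D(t_u))$. Otherwise set $F^u=F^2+J(D(t_2))(D(t_u)-D(t_2))$.
2. During $(t_u,t_{u+1}]$, approve class $j$ customers independently with probability
$$p_j^u=\min\left\{1,\left(\frac{F_j^u-z_j(t_u)-\lambda_j\tau_{u+1}/2}{\lambda_j(\tau_u-\tau_{u+1})}\right)^+\right\}.\tag{5}$$

As in IRT, planned acceptance fractions near 0 or 1 are rounded. Formula (5) also stretches the intermediate values, so that the probability is continuous in the target.

**Theorem 2.** *For all $T\ge3$, $C\in\mathbb R^m_+$ and integers $K\ge0$, the policy $\mathsf{ST}^K$ re-solves at most twice and satisfies*

$$v^{\rm HO}-v^{\mathsf{ST}^K}\le M\,\Psi_K(T),\qquad \Psi_K(T):=\Big(\frac{T}{\log T}\Big)^{\beta}\sqrt{1+\beta\log T}.$$

*The constant $M$ depends only on $A$, $r$ and $\lambda$.*

For $K=1$, the bound is $O((T\log T)^{1/4})$. For $K=\lceil\log_2\log T\rceil$, it is $O(1)$.

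## 4. Analysis of the Number of Updates

In this section, $C=bT$ for a fixed $b\in\mathbb R_+^m$.

### 4.1. Lower bound of the revenue loss

For dual prices $\mu\in\mathbb R^m_+$, define

$$V_\mu(d)=b^\top\mu+\sum_j(r_j-A_j^\top\mu)^+d_j,\qquad P_\mu=\{d\ge0:\ V(b,d)=V_\mu(d)\}.$$

By duality, $V(b,d)=\min_\mu V_\mu(d)$. The polyhedron $P_\mu$ consists of the demand rates at which $\mu$ is optimal.

**Definition 2.** The ratio $b$ is *contested* if there is a $\mu$ such that $P_\mu$ contains $\lambda$, $P_\mu$ has nonempty interior, and $0<A_i^\top\mu<r_i$ for some class $i$.

In words, a strictly profitable class uses a scarce resource, so the other classes must absorb fluctuations in its demand. The point $\lambda$ may lie on the boundary of $P_\mu$, so degenerate instances are included. For example, Bumpensanti and Wang (2020) study one resource and two classes with unit rates, unit consumption and $r_1>r_2$. There, every $b\in[1,2]$ is contested, with $\mu=r_2$.

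**Theorem 3.** *Suppose $b$ is contested. For all $T\ge3$ and integers $K\ge0$, every separable policy $\pi$ with $K$ updates satisfies*

$$v^*-v^\pi\ge c\,T^{\beta}-M.$$

*If $\pi$ has a fixed schedule, then $v^*-v^\pi\ge c\,\Psi_K(T)-M$.*

Thus Theorems 1 and 2 are tight, including the logarithmic factor. The proof is in Appendix B.1. Its idea is that a window of length about $s$ without an update hides a fluctuation of order $\sqrt s$ from the other classes. Correcting it takes time of order $\sqrt s$. We construct $K+1$ disjoint windows, each of which must contain an update if a large loss is to be avoided.

### 4.2. Uncontested capacity ratios

**Theorem 4.** *If $b$ is not contested, then for every $T\ge1$ there is a separable policy with one update and regret at most $M$.*

The proof is in Appendix B.2. Both $T^\beta$ and $\Psi_K(T)$ are bounded exactly when $\beta\log T$ is bounded. Theorems 1–4 therefore give the following classification.

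**Corollary 1.** *If $b$ is contested, separable policies with $K(T)$ updates can achieve bounded revenue loss if and only if $K(T)\ge\log_2\log T-O(1)$. This holds for both fixed and adaptive schedules. If $b$ is not contested, one adaptively timed update suffices.*

### 4.3. Linear booking limits without re-solving

Before and after its re-solve, $\mathsf{SR}^\infty$ uses *linear booking limits*: it approves class $j$ if and only if

$$z_j(t-)\le\phi_j(t)+w_j^\top\Lambda(t)\tag{6}$$

for some function $\phi_j$ and vector $w_j$. By Theorem 1, choosing these coefficients twice gives bounded loss. Choosing them only once does not.

**Proposition 2.** *There is an instance with two resources and three classes in which every policy of the form (6), with all $\phi_j$ and $w_j$ fixed at time zero, has revenue loss $\Omega(\sqrt T)$. The coefficients may depend on $T$.*

The proof is in Appendix B.3.

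## 5. Conclusion and Discussion

Uniformly bounded loss in NRM is attainable with a single re-solve. For separable controls, the $\log\log T$ in the theorem of Bumpensanti and Wang reflects the need to pool demand information. At contested ratios this must be done $\log_2\log T+O(1)$ times, and Theorems 1–3 give the order of the loss for every smaller number of updates.

We have not optimized the constants, and our upper bounds include a factor that counts LP bases. We also do not determine which uncontested ratios allow bounded loss with no update at all. Our analysis assumes independent Poisson arrivals with known rates. The optimal number of updates when the rates must be learned is a natural next question.

## Appendix A. Proofs for Section 3

The auxiliary Lemmas 1–6 are stated and proved in Appendix C.

### A.1. Proof of Proposition 1

Write $S=S(\sigma)$ and $\tau=T-\sigma$. Lemma 5 gives $\mathbb E[S^2]\le MT$, so we may assume $T\ge4$. Since $\tau\le M_0(\sqrt T+S(0))$, it also gives $\mathbb E[\tau^2]\le MT$. By the Cauchy–Schwarz and Markov inequalities,

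$$\mathbb E[S\,\mathbf 1\{\tau>T/4\}]\le\sqrt{MT}\sqrt{M/T}\le M.$$

Let $s_k=2^k\sqrt T$ for those $k\ge0$ with $s_k\le T/2$. The events $E_0=\{\tau\le s_0\}$ and $E_k=\{s_k/2<\tau\le s_k\}$, $k\ge1$, cover $\{\tau\le T/4\}$. Fix $k$, and put

$$X=D(T-s_k)-D(0),\qquad \Delta=S(T-s_k).$$

These variables are independent. We claim that for every $x\ge0$,

$$\mathbb E\Big[\Big(1+\frac{\|X\|^2}{T}\Big)\mathbf 1\{\operatorname{dist}(D(0)+X,\Pi)\le x\}\Big]\le\frac{M(1+x)}{\sqrt T}.\tag{7}$$

To see this, write $\Pi=\{d:w^\top d=\alpha\}$ with $\sum_j|w_j|=1$. The distance from $d$ to $\Pi$ is then $|w^\top d-\alpha|$. Choose $j$ with $|w_j|\ge1/n$, and condition on the other coordinates of $X$. The event in (7) allows at most $2nx+1$ values of $X_j$.

The variable $X_j$ is a centered Poisson variable with parameter in $[\lambda_jT/2,\lambda_jT]$. By Lemma 4(b), each of its values $y$ satisfies $(1+y^2/T)\,\mathbb P(X_j=y)\le M/\sqrt T$. Now (7) follows from $\|X\|^2\le X_j^2+\sum_{j'\ne j}X_{j'}^2$ and $\mathbb E[X_{j'}^2]\le\lambda_{j'}T$.

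On $E_k$, we have $\sigma\ge T-s_k$, so $S\le2\Delta$ and $\|D(\sigma)-D(T-s_k)\|\le\Delta$. Hence $\operatorname{dist}(D(\sigma),\Pi)\le S$ implies $\operatorname{dist}(D(0)+X,\Pi)\le3\Delta$. On $E_k$, we also have

$$s_k^2\le M(T+\|X\|^2+\Delta^2).$$

This is immediate for $k=0$, and follows from the hypothesis on $\sigma$ for $k\ge1$. Conditioning on $\Delta$, and using (7) and Lemma 5, we obtain

$$\begin{aligned}\mathbb E\big[S\,\mathbf 1\{\operatorname{dist}(D(\sigma),\Pi)\le S\}\,\mathbf 1_{E_k}\big]&\le\frac{M}{s_k^2}\,\mathbb E\Big[\Delta(1+\Delta)\Big(\sqrt T+\frac{\Delta^2}{\sqrt T}\Big)\Big]\\&\le M\Big(\frac{\sqrt T}{s_k}+\frac1{\sqrt T}\Big)\le M2^{-k}.\end{aligned}$$

The last step uses $s_k\le T$. Summing over $k$ completes the proof. ∎

### A.2. Proof of Theorem 1

Since $D$ is right-continuous, (3) gives

$$\epsilon(T-\sigma_{u+1})\le\|D(\sigma_{u+1})-D(\sigma_u)\|\le S(\sigma_u).\tag{8}$$

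In particular, Proposition 1 applies to $\sigma_1$. Let

$$Z_0=\sup_{t\ge\sigma_1}\|g(D(t))-f(D(t))\|,$$

with $Z_0=0$ if $K=0$. By Lemma 1,

$$Z_0\le2L\,S(\sigma_1)\,\mathbf 1\{\operatorname{dist}(D(\sigma_1),\mathcal H)\le S(\sigma_1)\},$$

where $\mathcal H$ is a union of at most $H$ deterministic hyperplanes. Applying Proposition 1 to each of them gives $\mathbb E[Z_0]\le M$.

We apply Lemma 3 with $Y=f(D(T))$. As $f$ is $L$-Lipschitz, its hypothesis holds whenever

$$\|F(t)-f(D(t))\|\le\tfrac14\lambda_{\min}(T-t)+Z\quad\text{for all }t\in(0,T].\tag{9}$$

For $K=\infty$, we take $Z=Z_0$, and the result follows.

For finite $K$, let $u\le K$ be the largest index with $\sigma_u<t$. Then

$$\|F(t)-f(D(t))\|\le Z_0+L\|D(t)-D(\sigma_u)\|.$$

If $u<K$, then $t\le\sigma_{u+1}$. Since $D$ has jumps of size one, the last norm is then at most $\epsilon(T-t)+1$. If $u=K$, it is at most $S(\sigma_K)$. Thus (9) holds with $Z=Z_0+L+LS(\sigma_K)$. Lemmas 3 and 5 give

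$$\mathbb E[R]\le M\Big(1+\sqrt{\mathbb E[T-\sigma_K]}\Big).$$

Let $\theta=\max\{1,4\bar\lambda/\epsilon^2\}$. By (8) and Lemma 5, $\mathbb E[T-\sigma_{u+1}]\le\sqrt{\theta\,\mathbb E[T-\sigma_u]}$. Induction gives $\mathbb E[T-\sigma_K]\le\theta T^{2^{-K}}$, which proves the theorem. ∎

### A.3. Proof of Theorem 2

Let $Y=f(D(T))$, and define

$$\xi_j^u=z_j(t_{u+1})-z_j(t_u)-p_j^u\lambda_j(\tau_u-\tau_{u+1}).$$

Given $p^u$, this is a centered Poisson variable with parameter at most $\bar\lambda\tau_u$.

Fix a class $j$. If $u$ is the last epoch with $p^u_j>0$, then (5) gives

$$z_j(T)=z_j(t_{u+1})\le F_j^u-\tfrac12\lambda_j\tau_{u+1}+\xi_j^u.$$

If there is no such epoch, then $z_j(T)=0\le Y_j$. Similarly, if $u$ is the last epoch with $p_j^u<1$, then

$$z_j(T)=z_j(t_{u+1})+\Lambda_j(t_{u+1},T)\ge F_j^u+\tfrac12\lambda_j\tau_{u+1}+\xi_j^u+D_j(T)-D_j(t_{u+1}).$$

If there is no such epoch, then $z_j(T)=\Lambda_j(T)\ge Y_j$. It follows that

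$$\|z(T)-Y\|\le Z_0+\sum_{u=0}^{K'}\big(N_u-\tfrac12\lambda_{\min}\tau_{u+1}\big)^+,\tag{10}$$

where $Z_0=\max_u\|F^u-f(D(t_u))\|$ and

$$N_u=L\|D(T)-D(t_u)\|+\|D(T)-D(t_{u+1})\|+\|\xi^u\|.$$

We have $\mathbb E[N_u^2]\le M\tau_u$. Lemma 4(a) gives $\mathbb P(N_u\ge x)\le6n\exp(-c\min\{x^2/\tau_u,x\})$. Since $\tau_{u+1}\le\tau_u$, the Cauchy–Schwarz inequality yields

$$\mathbb E\big[(N_u-\tfrac12\lambda_{\min}\tau_{u+1})^+\big]\le M\sqrt{\tau_u}\,\exp(-\kappa\tau_{u+1}^2/\tau_u),\tag{11}$$

where $\kappa>0$ depends only on $L$ and $\lambda$.

Choose $\gamma=\max\{1,8/\kappa\}$. For $u<K'$, Lemma 6 and the inequality $\tau_u\le\gamma x_u^2$ bound the right side of (11) by $M/x_u$. These terms have a bounded sum, because $x_{K'-1}\ge2$ and $x_{u-1}=x_u^2$.

The term $u=K'$ is at most $M\sqrt{\tau_{K'}}$. If $K'<K$ or $T<\gamma$, this is at most $M$. Otherwise, it is at most $M\Psi_K(T)$ by Lemma 6.

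Finally, $Z_0=0$ if $K'\le2$. If $K'>2$, then $T-t_2\le\gamma x_2^2\le\gamma\sqrt T$, so Proposition 1 applies to $\sigma=t_2$. As in Appendix A.2, it gives $\mathbb E[Z_0]\le M$. Since $\Psi_K(T)\ge1$, the theorem follows from (10) and Lemma 2. ∎

## Appendix B. Proofs for Section 4

Theorem 1 gives $v^{\rm HO}-v^*\le M$. It therefore suffices to prove the lower bounds for the regret $\mathbb E[R]$.

We will use the following identity. If $d\in TP_\mu$ and $y$ is feasible in (1), then

$$V(C,d)-r^\top y=\mu^\top(C-Ay)+\sum_j\big[(r_j-A_j^\top\mu)^+(d_j-y_j)+(A_j^\top\mu-r_j)^+y_j\big].\tag{12}$$

Every term on the right is nonnegative.

### B.1. Proof of Theorem 3

Take $\mu$ and $i$ as in Definition 2, and choose a resource $l$ with $\mu_la_{li}>0$. Let $G=\{\Lambda(T)\in TP_\mu\}$, and let $\Gamma=\Lambda_i(T)-q_i(T)$ count the unserved class $i$ customers. By (12),

$$C_l(T)+\Gamma\le MR\quad\text{on }G.\tag{13}$$

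The convex set $P_\mu$ contains $\lambda$ and a closed ball with some center $\lambda+\zeta$ and radius $\rho>0$. Consequently,

$$G\supseteq\{\|\Lambda(T)-\lambda T-x\zeta\|\le\rho x\}\quad\text{for every }x\in[0,T].\tag{14}$$

Taking $x=\sqrt T$, the central limit theorem gives a constant $p_0>0$ such that $\mathbb P(G)\ge p_0$ for all large $T$.

**Step 1: A window without updates.** Fix $0<s'<s\le T$, and put $t_0=T-s$ and $t_1=T-s'$. Consider an auxiliary system that agrees with the real one through time $t_0$. Afterwards, it keeps the rules then in force and receives no class $i$ customers. Let $U$ be the amount of resource $l$ that it sells to classes other than $i$ during $[0,t_1]$. Put

$$W=\frac{C_l-U}{a_{li}}-\Lambda_i(t_0),\qquad h=\frac{2a_{\max}\bar\lambda+1}{a_{li}}.$$

The variable $W$ is determined by $\mathcal F_{t_0}$ and the arrivals of classes other than $i$. Define the events

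$$Q=\Big\{\sum_j\Lambda_j(t_1,T)\le2\bar\lambda s',\ \ \Lambda_i(t_1,T)\ge\tfrac12\lambda_is'\Big\},\qquad E=\{|\Lambda_i(t_0,t_1)-W|\ge hs'\}.$$

We claim that

$$R+1\ge cs'\quad\text{on }G\cap Q\cap E\cap\{\text{no update in }(t_0,t_1)\}.\tag{15}$$

Suppose first that some resource used by class $i$ has less than $a_{\max}$ units left at $t_1$. At most $a_{\max}/a_{\min}$ further class $i$ customers can be served. Thus $\Gamma\ge\lambda_is'/2-a_{\max}/a_{\min}$, and (13) gives the claim.

Otherwise, the two systems serve the same customers from the other classes through time $t_1$. This follows by induction over arrivals. Approvals agree by separability. Resources not used by class $i$ have equal levels in the two systems. Resources used by class $i$ have at least $a_{\max}$ units in the real system, and no fewer in the auxiliary one, so they block nobody. Therefore

$$a_{li}\big(W-\Lambda_i(t_0,t_1)\big)=C_l(t_1)-a_{li}\big(\Lambda_i(t_1)-q_i(t_1)\big).$$

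On $Q$, the right side has absolute value at most $C_l(T)+2a_{\max}\bar\lambda s'+a_{\max}\Gamma$. On $E$, the choice of $h$ then gives $s'\le C_l(T)+a_{\max}\Gamma$. Again (13) proves (15).

**Step 2: Adaptive schedules.** Let $\eta\in(0,1]$ and $s^*\ge2$ be constants to be chosen. Define

$$s_0=T,\qquad s_{k+1}=\eta\,2^{k-K}\sqrt{s_k}\quad(0\le k\le K).$$

Since $\sum_{k\ge0}2^{-k}=\sum_{k\ge0}k2^{-k}=2$,

$$s_{K+1}=T^\beta\prod_{k=0}^K(\eta2^{-k})^{2^{-k}}\ge\tfrac14\eta^2T^\beta.$$

If $s_{K+1}<s^*$, then $T^\beta\le4s^*/\eta^2$, and the first assertion holds with a large enough $M$. Otherwise, $s_k\ge s_{k+1}^2\ge2s_{k+1}$ for every $k\le K$. In particular, $T\ge s^*$.

Let $Q_k$ and $E_k$ be the events of Step 1 for $(s,s')=(s_k,s_{k+1})$. The class $i$ count in this window is independent of $W$ and has mean at least $\lambda_is_k/2$. Lemma 4(b) and Chebyshev's inequality give

$$\mathbb P(E_k^c)\le\frac{Ms_{k+1}}{\sqrt{s_k}}=M\eta\,2^{k-K},\qquad \mathbb P(Q_k^c)\le\frac M{s_{k+1}}\le\frac{M\,2^{k-K}}{s^*}.$$

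Here $M$ does not depend on $\eta$ or $s^*$. Choose $\eta$ small and $s^*$ large, independently of $K$, so that $\mathbb P(G)\ge p_0$ and these probabilities sum to at most $p_0/2$.

With probability at least $p_0/2$, the event $G$ and all the events $Q_k,E_k$ occur. On every path, at least one of the $K+1$ disjoint windows contains no update. By (15) and $R\ge0$,

$$\mathbb E[R]+1\ge c\,s_{K+1}\ge c\,T^\beta.$$

**Step 3: A deterministic window.** We next find a constant $\kappa'>0$ such that, if a fixed schedule has no update in $(T-s,T-s')$, where $0\le s'<s\le T$, then

$$\mathbb E[R]\ge c\sqrt s\,\exp(-\kappa's'^2/s)-M.\tag{16}$$

Let $\delta\le1/2$ be a small constant and $s^{**}$ a large one. If $s\le s^{**}$ or $s'\ge\delta s$, the first term on the right is bounded, so (16) is trivial. Replacing $s'$ by $\max\{s',\sqrt s\}$ changes that term by at most a constant factor. We may therefore assume $s\ge s^{**}$ and $\sqrt s\le s'\le\delta s$.

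Use the notation of Step 1, and let

$$\xi=\Lambda_i(t_0,t_0+s/2)-\lambda_is/2.$$

Let $\mathcal G$ be generated by the seed and all arrivals not counted in $\xi$. Then $\xi$ is independent of $\mathcal G$, and $Q\in\mathcal G$. Also, $\Lambda_i(t_0,t_1)-W=\xi+W'$ for a $\mathcal G$-measurable $W'$.

With $e_i$ the $i$th unit vector, put

$$X=\Lambda(T)-\lambda T-\xi e_i,\qquad x=\max\{\sqrt T,4hs'/\rho\},\qquad B=\{\|X-x\zeta\|\le\rho x/2\}.$$

The coordinates of $X$ are $\mathcal G$-measurable, independent, centered Poisson variables with parameters in $[\lambda_jT/2,\lambda_jT]$. For small $\delta$ and large $s^{**}$, the ratios $x/T$ and $s'/s$ are small, while $x$ and $s'$ are large. So (14) and Lemma 4(c) apply. Since $x\ge\sqrt T$, $s'\ge\sqrt s$ and $x^2/T\le Ms'^2/s$, we obtain

$$\mathbb P(B)\ge ce^{-Ms'^2/s},\qquad \mathbb P(\pm\xi\in[hs',2hs'])\ge ce^{-Ms'^2/s}$$

for either sign. These constants do not depend on $\delta$ or $s^{**}$.

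Lemma 4(a) gives $\mathbb P(Q^c)\le4e^{-cs'}$. Because $s'^2/s\le\delta s'$, we can decrease $\delta$ and increase $s^{**}$ so that $\mathbb P(Q^c)\le\mathbb P(B)/2$.

Suppose now that $B\cap Q$ occurs, that $|\xi|\in[hs',2hs']$, and that $\xi W'\ge0$. Then $E$ occurs, and $G$ occurs by (14). Conditioning on $\mathcal G$ gives $\mathbb P(G\cap Q\cap E)\ge ce^{-\kappa's'^2/s}$ for a constant $\kappa'$. Together with (15) and $s'\ge\sqrt s$, this proves (16).

**Step 4: Fixed schedules.** Take the sequence (4) with $\gamma=\min\{1,1/(4\kappa')\}$, and reset $\tau_{K+1}=0$. One of the windows $(T-\tau_u,T-\tau_{u+1})$, $0\le u\le K$, contains no update. If $u<K$, Lemma 6 gives

$$\sqrt{\tau_u}\,e^{-\kappa'\tau_{u+1}^2/\tau_u}\ge\sqrt{\tau_u}\,(ex_u)^{-1/4}\ge e^{-1/4}\sqrt{\tau_{u+1}}\ge e^{-1/4}\sqrt{\tau_K}.$$

If $u=K$, the left side equals $\sqrt{\tau_K}$. In both cases, (16) and Lemma 6 give $\mathbb E[R]\ge c\Psi_K(T)-M$. ∎

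### B.2. Proof of Theorem 4

The minimum in $V(b,d)=\min_\mu V_\mu(d)$ can be restricted to the finitely many prices given by vertices of the dual LP. For these prices, call $TP_\mu$ a *cell* if it has nonempty interior. The cells cover $\mathbb R_+^n$, because they are closed and the remaining sets are nowhere dense. Their boundaries lie in a union $\mathcal H'$ of at most $M$ hyperplanes. There is also a constant $\rho_0>0$ such that every cell either contains $\lambda T$ or has distance at least $\rho_0T$ from it.

**The policy.** Follow $\mathsf{SR}^1$ until $\sigma=\sigma_1$. Put $d=D(\sigma)$, and choose a cell $TP_\mu$ containing $d$. If the cell contains $\lambda T$, let

$$I=\{j:A_j^\top\mu=0\},\qquad \omega=\min\{\epsilon(T-\sigma),\operatorname{dist}(d,\mathcal H')\}.$$

Otherwise, let $I=\emptyset$ and $\omega=0$. In both cases, the closed ball of radius $\omega$ around $d$ lies in the cell.

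Define $\tilde d_j=d_j+\omega$ for $j\in I$, and $\tilde d_j=d_j-\omega$ for $j\notin I$. After $\sigma$, apply (2) with

$$F_j(t)=D_j(t)\quad(j\in I),\qquad F_j(t)=f_j(\tilde d)\quad(j\notin I).$$

This policy is separable with one update.

**A hindsight solution.** By (12), $f_j(d')=d'_j$ for every $j\in I$ and every $d'$ in the cell. Write $S=S(\sigma)$, and suppose first that $S<\omega$. Then the cell contains $\lambda T$. Since $b$ is not contested, $A_j^\top\mu\ge r_j$ for all $j\notin I$. Hence, on the cell,

$$V(C,d')=C^\top\mu+\sum_{j\in I}r_jd'_j.$$

Take $Y=F(T)$. It satisfies $0\le Y\le D(T)$ and $Y\le f(\tilde d)$, so it is feasible in the hindsight LP. It is optimal because

$$r^\top Y=V(C,\tilde d)-\sum_{j\in I}r_j(\tilde d_j-D_j(T))=V(C,D(T)).$$

If $S\ge\omega$, take $Y=f(D(T))$ instead. In both cases, $\|Y-f(D(T))\|\le2L\omega$.

**The regret.** For $t\le\sigma$, we have $\omega\le\epsilon(T-t)$ and $\|D(t)-D(0)\|\le\epsilon(T-t)+1$. Thus

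$$\|F(t)-Y\|\le L\|D(T)-D(t)\|+3L\epsilon(T-t)+L.$$

For $t>\sigma$ and $S<\omega$, we have $\|F(t)-Y\|\le\|D(T)-D(t)\|$. For $t>\sigma$ and $S\ge\omega$, we have

$$\|F(t)-Y\|\le\|F(t)-f(\tilde d)\|+\|f(\tilde d)-Y\|\le2S+2LS.$$

As $3L\epsilon=\lambda_{\min}/4$, Lemma 3 applies with $Z=L+4LS\,\mathbf 1\{S\ge\omega\}$. It remains to bound

$$\mathbb E[S\mathbf 1\{S\ge\omega\}]\le\mathbb E[S\mathbf 1\{S\ge\epsilon(T-\sigma)\}]+\mathbb E[S\mathbf 1\{S\ge\operatorname{dist}(d,\mathcal H')\}]+\mathbb E[S\mathbf 1\{S(0)\ge\rho_0T\}].$$

Conditioning on $\mathcal F_\sigma$ and using Lemma 5 bounds the first term by $4\bar\lambda/\epsilon$. Proposition 1 bounds the second by $M$. The third is at most $\mathbb E[S\,S(0)]/(\rho_0T)\le4\bar\lambda/\rho_0$. ∎

### B.3. Proof of Proposition 2

Take two flight legs, each with capacity $3T/2$, and three classes with unit arrival rates. For $l=1,2$, class $l$ uses one seat on leg $l$ and pays 2. Class 3 uses one seat on each leg and pays 1. Put

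$$Y_3=\tfrac32T-\max\{\Lambda_1(T),\Lambda_2(T)\},\qquad G=\{\|\Lambda(T)-\lambda T\|\le T/4\}.$$

Then $\mathbb P(G)\to1$. Let $\Gamma$ count the unserved customers of classes 1 and 2.

On $G$, the vector $(\Lambda_1(T),\Lambda_2(T),Y_3)$ is feasible in hindsight, so $R\ge2\Gamma+Y_3-q_3(T)$. The capacity constraints give $q_3(T)\le Y_3+\Gamma$. Hence $R\ge\Gamma$ and $R\ge|q_3(T)-Y_3|$ on $G$.

Class 3 customers are blocked only after the first time $t$ at which some leg $l$ has less than one seat left. All later class $l$ customers are unserved. Therefore

$$z_3(T)-q_3(T)\le\Lambda_3(t,T)\le2\Lambda_l(t,T)+Z\le2\Gamma+Z,$$

where $Z=\sup_{t'\le T}\{3\|D(T)-D(t')\|-(T-t')\}\ge0$. If no leg sells out, then $z_3(T)=q_3(T)$. In both cases,

$$|z_3(T)-Y_3|\le3R+Z\quad\text{on }G.$$

Lemma 5 gives $\mathbb E[Z]\le M$. It thus suffices to show that $E=\{|z_3(T)-Y_3|\ge\sqrt T/4\}$ has probability at least $c$ for all large $T$.

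Write the class 3 coefficient vector in (6) as $(\alpha_1,\alpha_2,\alpha_3)$. By symmetry, assume $\alpha_1\ge\alpha_2$. Form a second arrival process by relabeling each class 2 customer as class 1, independently with probability $T^{-1/2}$. Mark its quantities with primes.

Relabeling does not lower the class 3 booking limit at any time. Whenever the two approval counts are equal, a class 3 customer approved in the original system is therefore approved in the second. By induction, $z_3'(T)\ge z_3(T)$.

The number $N$ of relabeled customers is Poisson with mean $\sqrt T$. With probability at least $1/2-o(1)$, we have $\Lambda_1(T)\ge\Lambda_2(T)$ and $N\ge\sqrt T/2$. On this event $Y_3'=Y_3-N$, so $E$ or $E'$ occurs. Hence $\mathbb P(E)+\mathbb P(E')\ge1/3$ for large $T$.

The relabeled classes are independent Poisson processes with rates $(1+T^{-1/2},1-T^{-1/2},1)$. Their likelihood ratio with respect to the original law has second moment

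$$\exp\Big(T\sum_j(\lambda_j'-\lambda_j)^2/\lambda_j\Big)=e^2.$$

By Cauchy–Schwarz, $\mathbb P(E')\le e\sqrt{\mathbb P(E)}$. It follows that $\mathbb P(E)\ge c$. ∎

## Appendix C. Lemmas

**Lemma 1 (LP sensitivity).** *There are constants $L\ge1$ and $H$, depending only on $A$, with the following property. For each $C$, ties in (1) can be broken so that $f$ is $L$-Lipschitz and $\|J(d)\|\le L$. Moreover, there is a union $\mathcal H$ of at most $H$ hyperplanes such that, for all $d,d'\ge0$,*

$$\|f(d')-f(d)-J(d)(d'-d)\|\le2L\|d'-d\|\,\mathbf 1\{\operatorname{dist}(d,\mathcal H)\le\|d'-d\|\}.$$

*Proof.* Put (1) in standard form with slack variables, and replace $r$ by $r+(\eta,\eta^2,\dots,\eta^n)$. Every basic direction has a nonzero $y$-component, since $y$ determines the slacks. Each nonbasic reduced cost is therefore a nonzero polynomial in $\eta$. Fix $\eta>0$ so small that all these reduced costs are nonzero, and that those which were nonzero at $\eta=0$ keep their signs. The perturbed LP then has a unique solution $f(d)$, which is also optimal in (1).

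For each dual feasible basis, the basic solution is affine in $d$, with a linear part depending only on $A$ and the basis. The basis is optimal on the closed polyhedron where this solution is nonnegative. These polyhedra cover $\mathbb R_+^n$. Let $L\ge1$ bound the operator norms of the linear parts of all bases. Splitting a line segment into finitely many pieces shows that $f$ is $L$-Lipschitz.

Let $\mathcal H$ consist of the zero sets of all nonconstant coordinates of these basic solutions. If $\|d'-d\|<\operatorname{dist}(d,\mathcal H)$, a basis that is optimal at $d$ remains optimal at $d'$, so the left side of the inequality vanishes. In all cases, it is at most $2L\|d'-d\|$. ∎

**Lemma 2 (Blocking).** *For any policy and any optimal solution $Y$ of the hindsight LP, $R\le M(1+\|z(T)-Y\|)$.*

*Proof.* If resource $l$ blocks a customer, then the total approved demand for $l$, including that customer, exceeds $C_l$. The number of customers blocked by $l$ is thus at most $1+((Az(T))_l-C_l)^+/a_{\min}$. Since $AY\le C$, this is at most $M(1+\|z(T)-Y\|)$. Sum over $l$, and use $R=r^\top(Y-z(T))+r^\top(z(T)-q(T))$. ∎

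**Lemma 3 (Tracking a target).** *Suppose a policy uses (2). Let $Y$ be an optimal solution of the hindsight LP, and let $Z\ge0$ be a random variable such that*

$$\|F(t)-Y\|\le L\|D(T)-D(t)\|+\tfrac14\lambda_{\min}(T-t)+Z\quad\text{for all }t\in(0,T].$$

*Then $\mathbb E[R]\le M(1+\mathbb E[Z])$.*

*Proof.* If the last approval of class $j$ occurs at $t$, then

$$z_j(T)\le F_j(t)-\tfrac12\lambda_j(T-t)+1.$$

If there is no approval, then $z_j(T)=0\le Y_j$. If the last declined class $j$ customer arrives at $t$, then

$$z_j(T)=z_j(t-)+\Lambda_j(t,T)>F_j(t)+\tfrac12\lambda_j(T-t)+D_j(T)-D_j(t).$$

If nobody is declined, then $z_j(T)=\Lambda_j(T)\ge Y_j$. Consequently,

$$\|z(T)-Y\|\le1+Z+\sup_{t\le T}\big\{(L+1)\|D(T)-D(t)\|-\tfrac14\lambda_{\min}(T-t)\big\}.$$

Apply Lemmas 2 and 5. ∎

**Lemma 4 (Poisson estimates).** *Let $N$ be Poisson with mean $\nu>0$. The following hold with absolute constants.*

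(a) *For $x\ge0$, $\mathbb P(|N-\nu|\ge x)\le2\exp\big(-x^2/(2(\nu+x))\big)$.*

(b) *For every integer $k\ge0$, $\big(1+(k-\nu)^2/\nu\big)\mathbb P(N=k)\le M/\sqrt\nu$.*

(c) *If $x\le\nu/2$ and $I\subseteq[-x,x]$ is a closed interval of length $|I|\ge2$, then $\mathbb P(N-\nu\in I)\ge c\,|I|\,\nu^{-1/2}e^{-x^2/\nu}$.*

*Proof.* Part (a) is the standard Bernstein bound. For the other parts, put $\psi(k)=k\log(k/\nu)-k+\nu$. Taylor's theorem and the inequality $\log y\le y-1$ give

$$\frac{(k-\nu)^2}{2\max\{k,\nu\}}\le\psi(k)\le\frac{(k-\nu)^2}{\nu}.$$

By Stirling's formula, $\mathbb P(N=k)$ is within absolute constant factors of $k^{-1/2}e^{-\psi(k)}$ for $k\ge1$. Also, $\mathbb P(N=0)=e^{-\psi(0)}$. Summing over the at least $|I|/2$ integers in $\nu+I$ proves (c).

For $\nu\le1$, the left side of (b) is at most $1+\operatorname{Var}(N)/\nu=2$. Suppose $\nu>1$. If $|k-\nu|\le\nu/2$, then $\mathbb P(N=k)\le M\nu^{-1/2}e^{-(k-\nu)^2/(3\nu)}$. Otherwise, $\mathbb P(N=k)\le Me^{-|k-\nu|/6}$ and $\nu\le2|k-\nu|$. Each case gives (b). ∎

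**Lemma 5 (Forecast fluctuations).** *For every stopping time $\sigma\le T$,*

$$\mathbb E[S(\sigma)^2\mid\mathcal F_\sigma]\le4\bar\lambda(T-\sigma).$$

*For $1\le s\le T$, $\mathbb E[S(T-s)^4]\le Ms^2$. For each $\delta>0$, the expectation of $\sup_{t\le T}\{\|D(T)-D(t)\|-\delta(T-t)\}$ is bounded by a constant depending only on $\delta$ and $\lambda$.*

*Proof.* The increments of $D$ are those of a centered Poisson process. The first two statements follow from the strong Markov property and Doob's $L^2$ and $L^4$ inequalities.

For the last statement, reverse time, and let $X(s)$ be one coordinate of the resulting centered Poisson process. Choose $\theta>0$ with $\bar\lambda(e^\theta-1-\theta)\le\theta\delta$. Both processes $\exp(\pm\theta X(s)-\theta\delta s)$ are supermartingales. By the maximal inequality, the supremum exceeds $x$ with probability at most $2ne^{-\theta x}$. Integrate over $x\ge0$. ∎

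**Lemma 6 (The schedule).** *Fix $\gamma>0$, and let $T\ge\max\{3,\gamma\}$. The sequences (4) satisfy*

$$\frac\gamma4\log(ex_u)\le\frac{\tau_{u+1}^2}{\tau_u}\le\gamma\log(ex_u).$$

*Moreover, $\sqrt{\tau_K}/\Psi_K(T)$ is bounded above and below by positive constants depending only on $\gamma$.*

*Proof.* The first statement follows from

$$\frac{\tau_{u+1}^2}{\tau_u}=\gamma\,\frac{(1+\frac12\log x_u)^2}{1+\log x_u}.$$

For the second, write $\asymp$ for equality up to factors depending only on $\gamma$. Since $x_0\le T/\gamma\le x_0^2$, we have $\log(ex_0)\asymp\log T$, and hence $x_0\asymp T/\log T$. As $\beta\le1/2$, it follows that

$$\sqrt{x_K}=x_0^\beta\asymp(T/\log T)^\beta,\qquad \log(ex_K)=1+2\beta\log x_0\asymp1+\beta\log T.$$

Substituting these into $\tau_K=\gamma x_K\log(ex_K)$ proves the claim. ∎
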